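\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Stillman bounds for sheaves are doubly exponential}
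\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erman, Sam, and Snowden proved that two consecutive columns of the cohomology table of a coherent sheaf bound the dimension of its linear span. We show that, over an infinite field, the optimal bound is $B^{2^{\Theta(s)}}$, where $s$ is the highest nonzero row of the left column and $B \gg s$ is the sum of the right column. The values of the entries in the left column are not needed. We also determine which choices of one entry from each row of the table bound the span.
\end{abstract}

\maketitle

\section{Introduction}

Stillman's conjecture, proved by Ananyan and Hochster \cite{AH}, has a counterpart for coherent sheaves, due to Erman, Sam, and Snowden \cite{ESS}. It says that a sheaf with a small amount of cohomology in two adjacent columns lives on a small projective space. Their proof does not say how small. In this paper we find the order of growth of the best possible bound, and we weaken the hypothesis.

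\subsection{The work of Erman--Sam--Snowden}

Let $\bk$ be a field and let $\cE$ be a coherent sheaf on $\bP^n$. The entry in row $i$ and column $k$ of the {\bf cohomology table} of $\cE$ is
\[
\gamma^k_i(\cE)=\dim_{\bk} \rH^i(\cE(k-i)).
\]
We write $\gamma^k(\cE)$ for column $k$ and $|\gamma^k(\cE)|$ for the sum of its entries. Let $\spn(\cE)$ be the least dimension of a linear subspace of $\bP^n$ from which $\cE$ is pushed forward.

\begin{theorem}[{\cite[Theorem~1.3]{ESS}}] \label{thm:ess}
For finitely supported vectors $\bb$ and $\bb'$, the sheaves $\cE$ on projective spaces of any dimension with $\gamma^0(\cE)=\bb$ and $\gamma^1(\cE)=\bb'$ have bounded span.
\end{theorem}

These sheaves also have only finitely many cohomology tables \cite[Corollary~1.4]{ESS}. The proofs use Draisma's noetherianity theorem \cite{Dr} and give no estimate.

When the dimension of the support is fixed, older results apply. In that setting one column bounds the whole table, by Brodmann--Lashgari \cite{BL}, and Brodmann--Jahangiri--Linh \cite{BJL2} characterized the sets of entries that do so. The difficulty in Theorem~\ref{thm:ess} is that the dimension of the support is not given.

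\subsection{Main results}

Let $s\ge 0$ and $B\ge 1$ be integers. We call $\cE$ an {\bf $(s,B)$-sheaf} if
\[
\gamma^0_i(\cE)=0 \text{ for all } i>s, \qquad\text{and}\qquad |\gamma^1(\cE)|\le B.
\]
Let $N(s,B)$ be the supremum of the spans of all $(s,B)$-sheaves on all projective spaces over $\bk$. Let $D(s,B)$ be the supremum of the dimensions of their supports. Thus $D(s,B)\le N(s,B)$.

\begin{theorem} \label{mainthm}
\leavevmode
\begin{enumerate}
\item[(a)] Over any field,
\[
D(s,B)+1\le \big((s+2)B\big)^{2^s}, \qquad N(s,B)+1 \le 2^{s+1}B^2\big((s+2)B\big)^{s2^s}.
\]
\item[(b)] There is an absolute constant $C$ such that, over any infinite field and for all $s \ge 1$,
\[
D(s,B)+1\ge \left(\frac{B}{(Cs)^s}\right)^{2^{\lfloor s/5\rfloor}}.
\]
\end{enumerate}
\end{theorem}

Part (a) contains Theorem~\ref{thm:ess}. Neither condition in the definition of an $(s,B)$-sheaf can be omitted, as $\cO_{\bP^n}(-1)$ and $\cO_{\bP^n}$ show. Part (b) is the main point of the paper. For $B\ge (Cs)^{2s}$, the two parts give
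\[
B^{2^{\lfloor s/5\rfloor-1}}\le N(s,B)+1\le B^{s2^{s+1}+3},
\]
so $N(s,B)=B^{2^{\Theta(s)}}$ in this range. Knowing both columns does not lower this growth rate:

\begin{corollary} \label{cor:growth}
Let $\bk$ be infinite and fix $s\ge 1$. Let $N'(s,B)$ be the largest value of the optimal bound in Theorem~\ref{thm:ess}, over all $\bb,\bb'$ that are supported in rows $0,\dots,s$ and each have sum at most $B$. There are constants $c_s,C_s>0$ such that
\[
c_s B^{2^{\lfloor s/5\rfloor}}\le N'(s,B)\le C_s B^{s2^s+2} \qquad \text{for } B\gg 0.
\]
\end{corollary}

In particular, no bound in Theorem~\ref{thm:ess} can be a polynomial in $B$ whose degree grows subexponentially with $s$. The weaker hypothesis of Theorem~\ref{mainthm}(a) also lets us use other parts of the table.

\begin{corollary} \label{cor:anytwo}
Any two distinct columns of the cohomology table bound the span, and leave only finitely many possibilities for the table.
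\end{corollary}

One entry from each row can already be enough. Call a sequence of integers $k_0,k_1,\dots$ {\bf bounding} if, for every finitely supported vector $(b_0,b_1,\dots)$, the sheaves with $\gamma^{k_i}_i(\cE)\le b_i$ for all $i$ have bounded span.

\begin{theorem} \label{thm:stair}
A sequence is bounding if and only if $k_0\ge k_1\ge k_2\ge\cdots$ and $k_i\to-\infty$.
\end{theorem}

For instance, the numbers $h^i(\cE(-2i))$ bound the span, while the numbers $h^i(\cE(-i))$ do not. Monotonicity is the quasi-diagonal condition of \cite{BJL2}. The additional condition $k_i\to-\infty$ is what removes the dependence on the dimension.

\subsection{Overview of proof}

For the upper bound, we take a syzygy module in the Tate resolution and restrict it to smaller and smaller exterior subalgebras. Each restriction splits off the generators of lowest degree as a free summand, and roughly squares the number of generators in the next degree. After $s+1$ steps we have a linear space that misses the support. No noetherianity theorem is used, which answers the first open question in \cite{ESS}.

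For the lower bound, we show that five more rows suffice to square the dimension of the support, while $B$ is multiplied by a factor depending only on $s$. Start with an $(s,B)$-sheaf of dimension about $a$. Using Segre products of it, we cancel all the sections of $\Omega^3(4)$ on a projective space of dimension $O(a)$, except for one carefully chosen alternating $4$-form $\omega$. Contracting $\omega$ with bivectors gives on the order of $a^2$ independent $2$-forms. We introduce a new variable for each, and let these variables act nilpotently. This produces a sheaf with small columns and a section whose multiples by linear forms span a space of dimension of order $a^2$. That section cancels the linear forms on a projective space of this larger dimension, and the process can be repeated.

Repeated squaring is familiar from the examples of Mayr--Meyer \cite{MM}. Attaching new variables to a basis of a large auxiliary space is reminiscent of McCullough's ideals of large projective dimension \cite{Mc}. Segre products are a standard way to control cohomology tables \cite{BJL2,ES}.

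\subsection{Open questions}

We do not determine the constant in $2^{\Theta(s)}$: our bounds place the base of the exponential between $2^{1/5}$ and $2$. Theorem~\ref{mainthm}(b) says nothing when $B\le (Cs)^s$, and we do not know whether $N(s,B)$ is doubly exponential in $s$ for fixed $B$. Finally, our construction makes essential use of nonreduced torsion subsheaves. Is the growth slower for torsion-free sheaves?

\subsection{Outline}

In \S\ref{sec:background} we fix conventions and derive what we need from Tate resolutions. The upper bound is proved in \S\ref{sec:upper}. In \S\ref{sec:constructions} we give three operations on sheaves and construct the form $\omega$. These are combined in \S\ref{sec:lower} to prove the lower bound. The remaining statements are proved in \S\ref{sec:rest}.

\section{Background} \label{sec:background}

\subsection{Conventions}

All sheaves are coherent. We write $\bP(W)$ for the space of lines in a finite dimensional vector space $W$, so that $W^*$ is its space of linear forms. A product of projective spaces is always given its Segre embedding, and we compute cohomology on it with the K\"unneth formula.

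The cohomology table is unchanged by linear embeddings, and by linear projections whose center misses the support. Over an infinite field, a sheaf with support of dimension $d$ has such a projection to $\bP^d$, and it is finite on the support.

For $0 \le q\le n$, Bott's formula on $\bP^n=\bP(W)$ shows that $\gamma^0(\Omega^q(q))$ is concentrated in row $q$, and that $\gamma^1(\Omega^q(q))$ is concentrated in row $0$. We identify $\rH^0(\Omega^q(q+1))$ with the space $\lw^{q+1}W^*$ of alternating $(q+1)$-forms on $W$. This identification is compatible with restriction to linear subspaces.

\subsection{Tate resolutions}

Let $\cE$ be a sheaf on $\bP^n=\bP(W)$. Let $E=\lw W$, with $W$ in degree $1$, and let $e_l$ and $x_l$ be dual bases of $W$ and $W^*$. Free $E$-modules are injective. We use the $\bk$-dual of the Tate resolution of $\cE$. By \cite[Theorem~4.1]{EFS}, it is a doubly infinite, exact, minimal complex
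\[
\cdots\to F_{k+1}\xrightarrow{\partial} F_k\to\cdots, \qquad F_k=\bigoplus_i E\otimes \rH^i(\cE(k-i))^*,
\]
where $\rH^i(\cE(k-i))^*$ has degree $k-i$. For $k\gg0$ only the summand with $i=0$ is present, and $\partial(1\otimes\lambda)=\sum_l e_l\otimes(\lambda\circ x_l)$.

Put $Z_k=\coker(F_{k+1}\to F_k)$. Then $F_k$ is a minimal free cover of $Z_k$, and $Z_k$ is a submodule of $WF_{k-1}$. For an $E$-module $M$ and a nonzero $e\in W$, let $\rH(M,e)$ be the homology of multiplication by $e$ on $M$. It vanishes when $M$ is free.

\begin{lemma} \label{lem:support}
If the point $[e]$ lies in the support of $\cE$, then $\rH(Z_1,e)$ is nonzero in degree $1$.
\end{lemma}

\begin{proof}
The sequences $0\to Z_{k+1}\to F_k\to Z_k\to 0$ give $\rH(Z_k,e)_k\cong \rH(Z_{k+1},e)_{k+1}$. It is therefore enough to show that $\rH(Z_k,e)_k\ne0$ for $k\gg0$.

A surjection from $\cE$ to the skyscraper sheaf at $[e]$ gives functionals $\lambda_k$ on $\rH^0(\cE(k))$ with $\lambda_{k+1}\circ x=x(e)\lambda_k$ for all $x\in W^*$. They are nonzero for $k\gg0$. Since $\partial(1\otimes\lambda_{k+1})=e\otimes\lambda_k$, the image of $1\otimes\lambda_k$ in $Z_k$ is a nonzero element of degree $k$ that is killed by $e$. It is not a multiple of $e$, because $Z_k$ vanishes in degree $k-1$.
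\end{proof}

\begin{lemma} \label{lem:hom}
We have $\dim\Hom(\cE,\cE(1))\le\sum_{i\ge j}\binom{n+1}{i-j}\gamma^0_i(\cE)\gamma^1_j(\cE)$.
\end{lemma}

\begin{proof}
For $k\gg0$, a morphism $f\colon\cE\to\cE(1)$ induces maps $\psi_k\colon F_{k+1}\to F_k$ of degree $-1$ that commute with $\partial$. By exactness and injectivity, they extend to a chain map defined for all $k$. We choose this extension to depend linearly on $f$.

Suppose $\psi_0=0$. Then $(\psi_k)_{k\ge0}$ is a map between free resolutions of $Z_1$ and $Z_0$ lifting the zero map, so it is null-homotopic. By minimality, each $\psi_k$ with $k \ge 0$ has image in $WF_k$. Hence $f$ vanishes on $\rH^0(\cE(k))$ for $k\gg0$, and $f=0$. So $\Hom(\cE,\cE(1))$ embeds in the space of maps $F_1\to F_0$ of degree $-1$, whose dimension is the stated sum.
\end{proof}

\subsection{Adjacent columns}

Part (a) of the next lemma is standard. Inequalities of the kind in part (b) are also known; see \cite[Lemma~3.3]{BJL1} and the reference given there. We include proofs, since we need these precise forms.

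\begin{lemma} \label{lem:columns}
Let $\cE$ be a sheaf on $\bP^n$, and write $\gamma=\gamma(\cE)$.
\begin{enumerate}
\item[(a)] If $\gamma^k_i=0$ for all $i>s$, then $\gamma^{k+1}_i=0$ for all $i>s$.
\item[(b)] We have $\gamma^k_i\le\sum_{j=0}^i\binom{i+1}{j}\gamma^{k+1}_j$ for all $i$ and $k$.
\item[(c)] If $\cE$ is an $(s,B)$-sheaf, then $|\gamma^0|\le 2^{s+1}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $F_k$ vanishes in degrees below $k-s$. So $Z_{k+1}\subseteq WF_k$ vanishes in degrees below $k+1-s$, and so does its minimal cover $F_{k+1}$.

(b) We may assume that $k=0$ and that $\bk$ is infinite. The Koszul complex of $i+1$ general linear forms gives an exact sequence
\[
0\to K_{i+1}\to K_i\to\cdots\to K_0, \qquad K_j=\cE(1-j)^{\oplus\binom{i+1}{j}}.
\]
Let $I_j$ be the image of $K_j$ in $K_{j-1}$. Then $h^0(I_1)\le h^0(K_0)$, and $h^j(I_{j+1})\le h^j(K_j)+h^{j-1}(I_j)$ for $1\le j\le i$. Add these inequalities and use $I_{i+1}\cong\cE(-i)$.

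(c) Sum (b) over $i\le s$, noting that $\sum_{i=j}^s\binom{i+1}{j}\le\binom{s+2}{j+1}\le 2^{s+1}$.
\end{proof}

\section{The upper bound} \label{sec:upper}

\begin{proposition} \label{prop:split}
Let $F$ be a finitely generated graded free $E$-module that vanishes in negative degrees. Let $M\subseteq F$ be generated by at most $B$ homogeneous elements of positive degree, and let $s\ge0$. There is a subspace $W'\subseteq W$ of codimension at most $((s+2)B)^{2^s}$ such that, over $\lw W'$, the module $M$ is the direct sum of a free module and a module that vanishes in degrees $\le s+1$.
\end{proposition}

\begin{proof}
Put $\mu_1=B$ and $\mu_{t+1}=(t+1)\mu_t^2$. We construct subspaces $W=W_1\supseteq W_2\supseteq\cdots$ with $\dim W_t/W_{t+1}\le t\mu_t$, and decompositions $M=(\text{free})\oplus M^{(t)}$ over $E_t=\lw W_t$, such that:
\begin{itemize}
\item $M^{(t)}$ vanishes in degrees below $t$;
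\item $M^{(t)}$ has at most $\mu_t^{j+1}$ minimal generators of degree $t+j$, for each $j\ge0$.
\end{itemize}
We begin with $M^{(1)}=M$.

Suppose $M^{(t)}$ has been constructed, and let $G$ be its part of degree $t$, so $\dim G\le\mu_t$. Choose a basis of $W_t$ and a homogeneous basis of the free $E_t$-module $F$. These give a $\bk$-basis of $F$ consisting of monomials. Choose $\dim G$ monomials of degree $t$ such that $G$ projects injectively to their span. Each of them involves at most $t$ basis vectors of $W_t$. Let $W_{t+1}$ be spanned by the basis vectors that occur in none of them, and let $c\le t\mu_t$ be the number of discarded vectors.

The map $G\to F/W_{t+1}F$ is injective. So a basis of $G$ extends to a basis of $F$ over $E_{t+1}$. Thus $E_{t+1}G$ is a free summand of $F$, and hence of $M^{(t)}$. Let $M^{(t+1)}$ be a graded complement in $M^{(t)}$. It vanishes in degrees $\le t$.

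As a quotient of $M^{(t)}$, the module $M^{(t+1)}$ is generated over $E_{t+1}$ by products of the old generators with monomials in the discarded vectors. The number of these products in degree $t+1+j$ is at most
\[
\sum_{l=0}^{j+1}\mu_t^{l+1}\binom{c}{j+1-l}\le\mu_t(\mu_t+c)^{j+1}\le\mu_{t+1}^{j+1}.
\]
This completes the construction.

Take $W'=W_{s+2}$. Induction on $u$ gives $\sum_{t\le u}t\mu_t\le(u+1)\mu_u$, so $W'$ has codimension at most $(s+2)\mu_{s+1}$. For $t\le s$ we have $(s+2)\mu_{t+1}\le((s+2)\mu_t)^2$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(a)]
Let $\cE$ be a nonzero $(s,B)$-sheaf on $\bP(W)$, with support of dimension $d$. The number $\spn(\cE)+1$ is the rank of the multiplication map $W^*\to\Hom(\cE,\cE(1))$. This rank is unchanged by field extension, so we may assume that $\bk$ is algebraically closed.

The module $F_0$ vanishes in degrees below $-s$, and $Z_1\subseteq WF_0$ is generated by at most $B$ elements. Raise all degrees by $s$ and apply Proposition~\ref{prop:split}. In the original grading, we get $\rH(Z_1,e)_1=0$ for all nonzero $e\in W'$. By Lemma~\ref{lem:support}, the support of $\cE$ misses $\bP(W')$. Therefore
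\[
d+1\le\operatorname{codim}W'\le((s+2)B)^{2^s}.
\]

Now let $\pi$ be a linear projection to $\bP^d$ that is finite on the support. The functor $\pi_*$ embeds $\Hom(\cE,\cE(1))$ in $\Hom(\pi_*\cE,\pi_*\cE(1))$. Lemma~\ref{lem:hom}, applied on $\bP^d$, and Lemma~\ref{lem:columns}(c) give
\[
\spn(\cE)+1\le|\gamma^0(\cE)|\,|\gamma^1(\cE)|\,(d+1)^s\le 2^{s+1}B^2((s+2)B)^{s2^s}. \qedhere
\]
\end{proof}

\section{Constructions} \label{sec:constructions}

In this section and the next, $\bk$ is infinite. We will use without comment that $\gamma^1$ of an $(s,B)$-sheaf vanishes above row $s$, by Lemma~\ref{lem:columns}(a).

\subsection{Cones}

We want to cancel the sections of one sheaf by mapping it to another. The mapping cone is usually not a sheaf, but a product with $\bP^1$ repairs this at the cost of one row. Fix a point $o\in\bP^1$, and identify $\bP(W)$ with the linear subspace $\bP(W)\times\{o\}$ of $\bP(W\otimes\bk^2)$.

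\begin{lemma} \label{lem:cone}
Let $\cQ$ be an $(s,B)$-sheaf on $\bP(W)$. Let $\cP$ be a sheaf on $\bP(W)$ with $\gamma^0_i(\cP)=0$ for $i>s+1$ and $\gamma^1_i(\cP)=0$ for $i>0$. Let $f\colon\cP\to\cQ(1)$ be a morphism, and let $K$ be the kernel of $\rH^0(\cP(1))\to\rH^0(\cQ(2))$. Then there is an exact sequence
\[
0\to\cQ(1)\boxtimes\cO(-3)\to\cC\to\cP\to0
\]
on $\bP(W)\times\bP^1$ such that $\rH^0(\cC(1))$ maps isomorphically onto $K$, and $\cC$ is an $(s+1,\ (s+2)B+\dim K)$-sheaf.
\end{lemma}

\begin{proof}
Let $\cC$ be the kernel of the surjection
\[
\big(\cQ(1)\boxtimes\cO(-2)\big)\oplus\cP\to\cQ(1),
\]
given by restriction to $\bP(W)\times\{o\}$ on the first summand and by $-f$ on the second. This yields the exact sequence. Since $\cQ(2)\boxtimes\cO(-1)$ has no sections, $\rH^0(\cC(1))=K$.

Write $\cQ'=\cQ(1)\boxtimes\cO(-3)$. For $t\le1$ we have $h^i(\cQ'(t))=(2-t)\,h^{i-1}(\cQ(t+1))$. For $i\ge1$ this gives
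\[
\gamma^0_i(\cQ')=(i+2)\gamma^0_{i-1}(\cQ), \qquad \gamma^1_i(\cQ')=(i+1)\gamma^1_{i-1}(\cQ).
\]
The exact sequence now shows that $\gamma^0_i(\cC)=0$ for $i>s+1$, and that $\sum_{i\ge1}\gamma^1_i(\cC)\le(s+2)B$.
\end{proof}

\subsection{Thickenings}

\begin{lemma} \label{lem:thick}
Let $\cA$ and $\cF$ be sheaves on $\Proj\Sym V$, and let $Y\to\Hom(\cA,\cF(1))$ be a linear map with $Y$ finite dimensional. There is a sheaf $\cG$ on $\Proj\Sym(V\oplus Y)$, set-theoretically supported on the union of the supports of $\cA$ and $\cF$, such that
\[
\rH^i(\cG(t))=\rH^i(\cA(t))\oplus\rH^i(\cF(t))
\]
for all $i$ and $t$. Multiplication by $y\in Y$ on the first summand is induced by the corresponding morphism $\cA\to\cF(1)$.
\end{lemma}

\begin{proof}
Consider the $\Sym V$-module $\bigoplus_{t\ge0}\rH^0(\cA(t))\oplus\rH^0(\cF(t))$. Let $Y$ send the first summand to the second by the given morphisms, and let it kill the second summand. These operators commute with $V$, and the product of any two of them is zero. We therefore get a finitely generated graded $\Sym(V\oplus Y)$-module. Let $\cG$ be the associated sheaf. The projection to $\Proj\Sym V$ is finite on its support and sends it to $\cA\oplus\cF$.
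\end{proof}

\subsection{Segre products}

Let $q\ge1$, and let $u_1,\dots,u_{q+1}$ be the standard basis of $\bk^{q+1}$. For a linear map $\iota\colon P\otimes\bk^{q+1}\to W$, define
\[
\Delta_\iota\colon\lw^{q+1}W^*\to\Sym^{q+1}P^*, \qquad \Delta_\iota(\eta)(p)=\eta\big(\iota(p\otimes u_1),\dots,\iota(p\otimes u_{q+1})\big).
\]

\begin{lemma} \label{lem:segre}
Let $\cK$ be an $(s,B)$-sheaf on $\bP(P)$ that contains $\cO(-1)$ as a subsheaf. If $\iota$ is injective, then there are an $(s+q,\ (s+q)^qB)$-sheaf $\cF_\iota$ on $\bP(W)$ and a morphism $f_\iota\colon\Omega^q(q)\to\cF_\iota(1)$ such that the induced map
\[
\lw^{q+1}W^*=\rH^0(\Omega^q(q+1))\to\rH^0(\cF_\iota(2))
\]
has the same kernel as $\Delta_\iota$.
\end{lemma}

\begin{proof}
Embed $X=\bP(P)\times\bP^q$ in $\bP(W)$ using $\iota$, and put $\cF_\iota=\cK(q)\boxtimes\cO(-2)$. For $t\le1$, the sheaf $\cO_{\bP^q}(t-2)$ has cohomology only in degree $q$, of dimension $\binom{1-t}{q}$. Hence $\gamma^0_i(\cF_\iota)$ and $\gamma^1_i(\cF_\iota)$ vanish for $i<q$, and for $i \ge q$ we have
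\[
\gamma^0_i(\cF_\iota)=\binom{i+1}{q}\gamma^0_{i-q}(\cK), \qquad \gamma^1_i(\cF_\iota)=\binom{i}{q}\gamma^1_{i-q}(\cK).
\]
So $\cF_\iota$ is an $(s+q,(s+q)^qB)$-sheaf.

Define $f_\iota$ as the composition
\[
\Omega^q(q)\to\Omega^q_{X/\bP(P)}(q)=\cO(q)\boxtimes\cO(-1)\hookrightarrow\cK(q+1)\boxtimes\cO(-1)=\cF_\iota(1),
\]
where the first map restricts differential forms to the fibers of $X\to\bP(P)$. The fiber over $[p]$ is the linear space $\bP(\iota(p\otimes\bk^{q+1}))$. Thus $\eta$ maps to zero if and only if it restricts to zero on $\iota(p\otimes\bk^{q+1})$ for every $p$. This says that $\Delta_\iota(\eta)=0$.
\end{proof}

\subsection{An alternating form}

We need a $4$-form that is determined up to scalar by a bounded number of conditions $\Delta_\iota=0$, but that has many independent contractions. We write $y\lrcorner\omega$ for the contraction of $\omega$ with a bivector $y$.

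\begin{lemma} \label{lem:form}
There is an absolute constant $c$ with the following property. Let $P$ have dimension $a\ge4$, and put $r=\lfloor a/4\rfloor$. Then there exist a space $W$ of dimension at most $6a$, a nonzero form $\omega\in\lw^4W^*$, a subspace $Y\subseteq\lw^2W$ of dimension $4r^2$, and injective linear maps
\[
\iota_1,\dots,\iota_c\colon P\otimes\bk^4\to W, \qquad \kappa\colon P\otimes\bk^2\to W,
\]
such that:
\begin{enumerate}
\item[(a)] the intersection of the kernels of the $\Delta_{\iota_\nu}$ is $\bk\omega$;
\item[(b)] the map $Y\to\Sym^2P^*$ given by $y\mapsto\Delta_\kappa(y\lrcorner\omega)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\bk^r$ and $L=R\oplus R$. Put $W=W_0\oplus W_1\oplus\cdots\oplus W_4$, where
\[
W_0=P\otimes\bk^4, \qquad W_1=W_3=L, \qquad W_2=W_4=L^*.
\]
Then $\dim W=4a+8r\le6a$. View $W_1^*\otimes\cdots\otimes W_4^*$ as a summand of $\lw^4W^*$, and let $\omega$ be the element of this summand with
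\[
\omega(w_1,w_2,w_3,w_4)=\langle w_1,w_2\rangle\langle w_3,w_4\rangle \qquad (w_l\in W_l).
\]
Note that $\omega$ vanishes whenever one of its arguments lies in $W_0$.

\emph{Step 1: boxes.} A \emph{box} is a quadruple $(X_1,\dots,X_4)$ of subspaces of $W$, each of dimension at most $r$. A form vanishes on the box if it vanishes on $X_1\times\cdots\times X_4$. We find $c=36^4+40$ boxes, allowing repetitions, such that the forms vanishing on all of them are exactly the multiples of $\omega$.

Write each of $W_1,\dots,W_4$ as a direct sum of two blocks of dimension $r$. Since $4a\le28r$, we can write $W_0$ as a direct sum of at most $28$ blocks of dimension at most $r$. Take all quadruples of blocks, except those consisting of one block from each of $W_1,\dots,W_4$ in some order. A form vanishes on these boxes if and only if it lies in $W_1^*\otimes\cdots\otimes W_4^*$.

Let $J$ be a nilpotent Jordan block of size $r$. Only scalar matrices commute with both $J$ and $J^T$. Let $L_1,\dots,L_5\subset L$ be $R\oplus0$, $0\oplus R$, and the graphs of $1$, $J$, and $J^T$. An endomorphism of $L$ preserving the first three has the form $g\oplus g$, so one preserving all five is a scalar. Equivalently, a bilinear form on $L\times L^*$ that vanishes on each $L_m\times L_m^\perp$ is a multiple of the standard pairing.

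Now add the $20$ boxes $(L_m,L_m^\perp,X_3,X_4)$, where $L_m\subset W_1$, $L_m^\perp\subset W_2$, and $X_3$, $X_4$ are blocks of $W_3$, $W_4$. Also add the $20$ boxes obtained by exchanging the roles of $(W_1,W_2)$ and $(W_3,W_4)$. The form $\omega$ vanishes on all of these. Conversely, a form in $W_1^*\otimes\cdots\otimes W_4^*$ vanishing on them is a multiple of the standard pairing in its first two arguments and also in its last two. So it lies in $\bk\omega$.

\emph{Step 2: the maps $\iota_\nu$.} Choose a surjection $P\to R^{4}$, written $p\mapsto(p_1,\dots,p_4)$. For the $\nu$th box choose surjections $g_l\colon R\to X_l$, and define $\iota_\nu^0(p\otimes u_l)=g_l(p_l)$. Then $\Delta_{\iota^0_\nu}(\eta)=0$ if and only if $\eta$ vanishes on this box. So (a) holds for the maps $\iota^0_\nu$, but these need not be injective.

Let $j\colon P\otimes\bk^4\to W$ be the inclusion of $W_0$, and put $\iota^t_\nu=\iota^0_\nu+tj$ for $t\in\bk$. Projecting to $W_0$ shows that $\iota^t_\nu$ is injective for all but finitely many $t$. For every $t$ we have $\Delta_{\iota^t_\nu}(\omega)=\Delta_{\iota^0_\nu}(\omega)=0$. The linear map $\bigoplus_\nu\Delta_{\iota^t_\nu}$ depends polynomially on $t$, and its kernel is one dimensional at $t=0$. Hence its kernel is $\bk\omega$ for all but finitely many $t$. Take $\iota_\nu=\iota^t_\nu$ for a general $t$.

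\emph{Step 3: the map $\kappa$.} Choose a surjection $P\to W_1\oplus W_3$, written $p\mapsto(p',p'')$, and set
\[
\kappa(p\otimes u_1)=p'+j(p\otimes u_1), \qquad \kappa(p\otimes u_2)=p''+j(p\otimes u_2).
\]
This map is injective. Let $Y=W_2\otimes W_4\subset\lw^2W$. For $y=w_2\wedge w_4$ we have
\[
\Delta_\kappa(y\lrcorner\omega)(p)=\pm\langle p',w_2\rangle\langle p'',w_4\rangle,
\]
with a sign independent of $y$ and $p$. Since $p'$ and $p''$ vary independently, (b) follows.
\end{proof}

\section{The lower bound} \label{sec:lower}

Let $c$ be the constant from Lemma~\ref{lem:form}. The following proposition is the squaring step.

\begin{proposition} \label{prop:square}
Let $a\ge32$, and suppose that $\bP^{a-1}$ carries an $(s,B)$-sheaf containing $\cO(-1)$. Then, for some $a'\ge a^2/5$, the space $\bP^{a'-1}$ carries an $(s+5,\ 4c(s+6)^5B)$-sheaf containing $\cO(-1)$.
\end{proposition}

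\begin{proof}
Let $\cK$ be the given sheaf on $\bP^{a-1}=\bP(P)$. Take $r$, $W$, $\omega$, $Y$, $\iota_\nu$, and $\kappa$ from Lemma~\ref{lem:form}. Note that $r\ge8$.

\emph{Step 1: cancel every $4$-form except $\omega$.} By Lemma~\ref{lem:segre}, the sheaf $\cQ=\bigoplus_\nu\cF_{\iota_\nu}$ on $\bP(W)$ is an $(s+3,\ c(s+3)^3B)$-sheaf. The maps $f_{\iota_\nu}$ give a morphism $\Omega^3(3)\to\cQ(1)$. By Lemma~\ref{lem:form}(a), the kernel of $\rH^0(\Omega^3(4))\to\rH^0(\cQ(2))$ is $\bk\omega$.

Apply Lemma~\ref{lem:cone} with $\cP=\Omega^3(3)$. We obtain an $(s+4,\ c(s+5)^4B+1)$-sheaf $\cA$ on $\bP(W)\times\bP^1$, a surjection $\cA\to\Omega^3(3)$, and a section $\sigma\in\rH^0(\cA(1))$ that maps to $\omega$.

\emph{Step 2: add new variables.} The sheaf $\cF_\kappa$ is an $(s+1,(s+1)B)$-sheaf. Regard it as a sheaf on $\bP(W\otimes\bk^2)$. The bundle $\Omega^q(q)$ is the kernel of the Koszul differential on $\lw^qW^*\otimes\cO$, and contraction with a bivector commutes with this differential. So each $y\in Y$ gives a morphism $\Omega^3(3)\to\Omega^1(1)$, which acts on sections of the first twist by $\eta\mapsto y\lrcorner\eta$. Consider the compositions
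\[
\cA\to\Omega^3(3)\xrightarrow{\ y\ }\Omega^1(1)\xrightarrow{\ f_\kappa\ }\cF_\kappa(1).
\]
They define a linear map $Y\to\Hom(\cA,\cF_\kappa(1))$. By Lemmas~\ref{lem:segre} and~\ref{lem:form}(b), evaluation at $\sigma$ is an injection $Y\to\rH^0(\cF_\kappa(2))$.

Lemma~\ref{lem:thick} now gives an $(s+4,\ 3c(s+5)^4B)$-sheaf $\cG$ whose support has dimension at most $6a$. We view $\sigma$ as a section of $\cG(1)$. Its multiples by linear forms span a subspace of $\rH^0(\cG(2))$ of dimension $m\ge\dim Y=4r^2$.

\emph{Step 3: cancel the linear forms on $\bP^m$.} Embed the ambient space of $\cG$ as a hyperplane in a larger projective space, so that some nonzero linear form kills $\sigma$. The linear forms killing $\sigma$ form a subspace of codimension $m$. A hyperplane in this subspace cuts out a linear space $\Lambda\cong\bP^m$. The section $\sigma$ defines a morphism $\cO_\Lambda\to\cG(1)$, and the map $\rH^0(\cO_\Lambda(1))\to\rH^0(\cG(2))$ has a one dimensional kernel.

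Apply Lemma~\ref{lem:cone} with $\cP=\cO_\Lambda$. We obtain an $(s+5,\ 4c(s+6)^5B)$-sheaf $\cC$, an exact sequence
\[
0\to\cG(1)\boxtimes\cO(-3)\to\cC\to\cO_\Lambda\to0,
\]
and a section $\tau$ of $\cC(1)$ whose image in $\cO_\Lambda(1)$ is nonzero.

\emph{Step 4: project.} The support of the first term has dimension at most
\[
6a+1\le24r+19\le4r^2\le m.
\]
So the support of $\cC$ has dimension $m$. Choose a linear projection $\pi$ to $\bP^m$ whose center misses this support. It restricts to an isomorphism $\Lambda\to\bP^m$. Hence the composition $\cO(-1)\xrightarrow{\tau}\pi_*\cC\to\pi_*\cO_\Lambda\cong\cO$ is nonzero, and therefore injective.

Thus $\pi_*\cC$ is the required sheaf, with $a'=m+1$. Finally, $a'>4r^2\ge(a-3)^2/4\ge a^2/5$, because $a\ge32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(b)]
Put $C=512c$ and $T=\lfloor s/5\rfloor$. We may assume that $B\ge(Cs)^s$, since otherwise the right side is less than $1$. Let $a_0=\lfloor B/(8cs)^s\rfloor$. Then $a_0\ge64$ and $a_0/5\ge B/(Cs)^s$.

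The structure sheaf of $\bP^{a_0-1}$ is a $(0,a_0)$-sheaf containing $\cO(-1)$. Apply Proposition~\ref{prop:square} to it $T$ times. The successive spaces $\bP^{a_j-1}$ satisfy $a_{j+1}/5\ge(a_j/5)^2$, so
\[
a_T\ge(a_0/5)^{2^T}\ge\big(B/(Cs)^s\big)^{2^T}.
\]
Each step multiplies the bound on $|\gamma^1|$ by at most $4c(5T+1)^5\le4c(2s)^5$. The final sheaf therefore has
\[
|\gamma^1|\le(4c)^T(2s)^{5T}a_0\le(8cs)^sa_0\le B,
\]
and its column $\gamma^0$ vanishes above row $5T\le s$. It is an $(s,B)$-sheaf whose support is all of $\bP^{a_T-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stair} and the corollaries} \label{sec:rest}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
By Lemma~\ref{lem:columns}(a) and (c),
\[
N(s,\lfloor B/2^{s+1}\rfloor)\le N'(s,B)\le N(s,B).
\]
Now apply Theorem~\ref{mainthm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anytwo}]
Suppose that columns $k<l$ are given, and that column $k$ vanishes above row $s$. By Lemma~\ref{lem:columns}(a), column $l-1$ also vanishes above row $s$. So $\cE(l-1)$ is an $(s,B)$-sheaf, with $B$ determined by column $l$, and Theorem~\ref{mainthm}(a) bounds its span. By Lemma~\ref{lem:columns}(c) there are finitely many possibilities for its columns $0$ and $1$. Each of these allows only finitely many tables, by \cite[Corollary~1.4]{ESS}.
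\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
First suppose that $k_0\ge k_1\ge\cdots$ and $k_i\to-\infty$. Let $b_i=0$ for $i>s$, and let $\cE$ satisfy $\gamma^{k_i}_i\le b_i$ for all $i$.

We claim that $\gamma^k_i=0$ whenever $i>s$ and $k\ge k_i$. This is clear for large $i$. If it holds in all rows above row $i$, then column $k_i$ vanishes in all rows $\ge i$, and Lemma~\ref{lem:columns}(a) gives the claim for row $i$. Choose $s'>s$ with $k_{s'}<k_s$. By the claim, column $k_s-1$ vanishes above row $s'$, and column $k_s$ vanishes above row $s$.

Next, $\gamma^k_i$ is bounded independently of $\cE$ whenever $i\le s$ and $k_s\le k\le k_i$. For $k=k_i$ this is the hypothesis. For smaller $k$ it follows from Lemma~\ref{lem:columns}(b), by induction on $i$ and descending induction on $k$, since $k+1\le k_i\le k_j$ for $j\le i$. Hence $\cE(k_s-1)$ is an $(s',B)$-sheaf for some $B$ independent of $\cE$, and Theorem~\ref{mainthm}(a) applies.

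For the converse, let $m\ge1$, $j\ge0$, and $\ell<K$, and consider the line bundle
\[
\cL=\cO(j-\ell)\boxtimes\cO(-K) \qquad\text{on } \bP^m\times\bP^j.
\]
Each column $k$ of its table has exactly one nonzero entry. It lies in row $m+j$ if $k<\ell$, in row $j$ if $\ell\le k<K$, and in row $0$ if $k\ge K$. The entry in column $\ell$ does not depend on $m$. In both cases below we take $K>\max(k_0,\ell)$.

Suppose that $k_j<k_{j+1}$ for some $j$. Take $m=1$ and $\ell=k_j+1$. Then $\gamma^{k_i}_i(\cL)=0$ for all $i$. The same holds for any direct sum of copies of $\cL$ placed in independent linear subspaces, and these sums have unbounded span.

Suppose instead that the sequence is weakly decreasing and bounded below. Choose $j\ge1$ and $\ell$ with $k_i=\ell$ for all $i\ge j$. Then $\gamma^{k_i}_i(\cL)$ vanishes for $i\ne j$, and it is independent of $m$ for $i=j$. Since $\spn(\cL)\ge m$, the sequence is not bounding.
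\end{proof}

\begin{thebibliography}{BJL2}

\bibitem[AH]{AH} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291--309.

\bibitem[BJL1]{BJL1} M.~Brodmann, M.~Jahangiri, and C.~H.~Linh, \emph{Castelnuovo--Mumford regularity of deficiency modules}, arXiv:0901.0690.

\bibitem[BJL2]{BJL2} M.~Brodmann, M.~Jahangiri, and C.~H.~Linh, \emph{Boundedness of cohomology}, arXiv:0905.2471.

\bibitem[BL]{BL} M.~Brodmann and A.~Lashgari, \emph{A diagonal bound for cohomological postulation numbers of projective schemes}, J. Algebra \textbf{265} (2003), 631--650.

\bibitem[Dr]{Dr} J.~Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. \textbf{32} (2019), 691--707.

\bibitem[EFS]{EFS} D.~Eisenbud, G.~Fl{\o}ystad, and F.-O.~Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4397--4426.

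\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem[ESS]{ESS} D.~Erman, S.~V Sam, and A.~Snowden, \emph{Small projective spaces and Stillman uniformity for sheaves}, arXiv:1906.10870.

\bibitem[MM]{MM} E.~W.~Mayr and A.~R.~Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem[Mc]{Mc} J.~McCullough, \emph{A family of ideals with few generators in low degree and large projective dimension}, arXiv:1005.3361.

\end{thebibliography}

\end{document}
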